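# Large deviations of the symmetric exclusion process from the scaling limit of one particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the full sample-path large deviation principle for the empirical density of the symmetric simple exclusion process on a general sequence of finite weighted graphs. We assume only that a single random walk converges to a symmetric Markov process, together with a Rellich-type compactness property. The limit may have both a diffusive part and a jump part. The theorem covers dense sets of slow bonds, supercritical percolation clusters, degenerate ergodic conductances, fractals, critical random trees and long jumps. In particular it solves the problems left open by Franco and Neumann.

## 1. Introduction

Franco and Neumann [FN] studied the symmetric exclusion process on the circle with one slow bond. They proved the large deviation upper bound. Their lower bound is restricted to smooth paths and assumes uniqueness for a nonlinear boundary value problem. They described the environment of [FL], which allows a dense set of slow bonds, as "far from manageability". The general question is which inhomogeneous media have a large deviation principle (LDP), and with what rate function.

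The best previous results known to me are the following.

* **Homogeneous media.** The LDP on the torus is due to Kipnis, Olla and Varadhan [KOV]. It was extended to a translation-invariant nongradient model [Qu], to reservoirs [BLM, FLM], and to an interval with Robin boundary conditions [FGLN].
* **General media, law of large numbers.** The hydrodynamic limit follows from homogenization of one particle; see [FJL, Ja, Fa]. These proofs use the linearity of the symmetric dynamics, which is lost under exponential tilting.
* **Strongly recurrent graphs.** Chen [Ch1, Ch2] used the octopus inequality of Caputo, Liggett and Richthammer [CLR] to prove superexponential replacement estimates under resistance conditions. On this basis [CHT] announced an LDP for density and current on the Sierpiński gasket with reservoirs.

We show that the principle "one particle suffices" holds at the level of large deviations. No ellipticity, degree bound, translation invariance or heat kernel estimate is assumed. To my knowledge the LDP is new already for percolation clusters and random conductances, and, in its full form, for a single slow bond. We consider simple exclusion throughout, without reservoirs and without the optional speed-change factor of [FL].

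The proof has two main ingredients.

1. A local equilibrium theorem (Proposition 7) replaces the one-block and two-block estimates. We condition on the configuration in a random half of the sites and eliminate those sites by the octopus inequality. Random halving is the standard decoupling device [BT]. The use of the octopus inequality in hydrodynamics goes back to [Ch1].
2. An $L^1$ stability estimate (Lemma 11) has constants controlled by the entropy cost of the tilt. It is a quantitative, nonlocal version of the $L^1$ contraction argument used in [FLM, CHT]. It gives the lower bound without smoothing paths and without convexity of the rate function.

## 2. Setting and results

### Networks

Let $K$ be a compact metric space and $m$ a Borel probability measure of full support. For $N$ in an infinite set of integers, let $V_N$ be a set of $N$ points with uniform probability $m_N$ and symmetric rates $c_N(x,y)\ge0$. Let $\iota_N:V_N\to K$ satisfy $(\iota_N)_*m_N\to m$. The exclusion process $(\eta_t)$ on $\{0,1\}^{V_N}$ has generator
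$$L_Nf(\eta)=\sum_{\{x,y\}}c_N(x,y)\,[f(\eta^{xy})-f(\eta)],$$
where $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged. The time scaling is included in $c_N$. Put
$$\nabla u(x,y)=u(y)-u(x),\qquad J_N=c_N/N,\qquad \mathcal E_N(u)=\tfrac12\sum_{x,y}J_N(\nabla u)^2 .$$
This is the Dirichlet form of one particle on $L^2(m_N)$. Its generator, semigroup and resolvent are $\Delta_N$, $P^N_t$ and $U^N_\lambda$.

Continuous functions on $K$ are viewed on $V_N$ through $\iota_N$. We identify a function $u$ on $V_N$ with the measure $(\iota_N)_*(u\,m_N)$, and $u\in L^\infty(m)$ with $u\,m$. Thus $\eta$ is identified with its empirical measure, an element of the compact space $\mathcal M$ of subprobability measures on $K$. Inner products and pairings are written $\langle\cdot,\cdot\rangle$. Weak convergence is metrized by $\|\pi\|_*=\sum_{k\ge1}2^{-k}|\langle\pi,g_k\rangle|$, with $(g_k)$ dense in the unit ball of $C(K)$.

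For uniformly bounded $u_N$, we write $u_N\to u$ for weak convergence. The convergence is *strong* if the $L^2$ norms also converge, or equivalently if $\|u_N-g\|_2\to\|u-g\|_2$ for all $g\in C(K)$. Approximation by continuous functions gives three elementary facts:

* strong convergence is preserved by continuous functions of finitely many sequences;
* inner products converge when one factor converges strongly and the other weakly;
* every $u\in L^\infty(m)$ is a strong limit of functions bounded by $\|u\|_\infty$.

### The limit

Let $(\mathcal E,\mathcal F)$ be a regular Dirichlet form on $L^2(m)$ with $1\in\mathcal F$ and $\mathcal E(1)=0$. Write $\Delta,P_t,U_\lambda$ for its generator, semigroup and resolvent, and $\mathcal F_b=\mathcal F\cap L^\infty$. We use the standard theory in [FOT]. Elements of $\mathcal F$ are taken quasi-continuous. The Beurling–Deny decomposition reads
$$\mathcal E(u,v)=\int_K d\Gamma(u,v)+\tfrac12\int_{K^2}\nabla u\,\nabla v\,dJ .$$
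Here $\Gamma$ is the strongly local energy measure, which satisfies the chain rule, and $J$ is a symmetric measure off the diagonal. Neither $\Gamma(u)=\Gamma(u,u)$ nor the marginals of $J$ charge sets of zero capacity. Both may be singular with respect to $m$. Put
$$Q(u)=\tfrac12\int(\nabla u)^4\,dJ,\qquad Q_N(u)=\tfrac12\sum_{x,y}J_N(\nabla u)^4 .$$

Call a sequence $u_N:V_N\to\mathbb R$ *tame* if $\sup_N(\|u_N\|_\infty+\mathcal E_N(u_N))<\infty$. Call it a *recovery sequence* for $u\in\mathcal F_b$, written $u_N\Rightarrow u$, if it is tame, converges strongly to $u$, and $\mathcal E_N(u_N)\to\mathcal E(u)$. Our hypotheses, understood along every subsequence, are:

* **(C)** Every weakly convergent tame sequence converges strongly.
* **(M)** If $u_N\to u$ is tame, then $u\in\mathcal F$ and $\mathcal E(u)\le\liminf\mathcal E_N(u_N)$. Every $u\in\mathcal F_b$ has a recovery sequence.
* **(J)** If $u_N\Rightarrow u$, then $\liminf Q_N(u_N)\ge Q(u)$.

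Conditions (C) and (M) are a version of compact Mosco convergence [KS]. Condition (J) says that jumps of the limit come from single microscopic jumps.

### The rate function

Fix $T>0$ and a measurable $\gamma:K\to[0,1]$. Regard $\mathcal E$ as a lower semicontinuous function on $\mathcal M$, equal to $+\infty$ outside $\{\rho\in\mathcal F:0\le\rho\le1\}$. Let
$$\mathcal P_\gamma=\Big\{\rho\in C([0,T],\mathcal M):\ \rho_0=\gamma,\ \int_0^T\mathcal E(\rho_t)\,dt<\infty\Big\}.$$
Let $\mathcal T$ be the space of bounded $H\in C([0,T];\mathcal F)\cap C^1([0,T];L^2(m))$. Write
$$\psi(z)=e^z-1-z,\qquad \chi_\rho(x,y)=\rho(x)(1-\rho(y)),\qquad\chi_\rho(x)=\chi_\rho(x,x).$$
Define
$$\Phi(\rho,h)=\int\chi_\rho\,d\Gamma(h)+\int\chi_\rho\,\psi(\nabla h)\,dJ,$$
$$S_H(\rho)=\langle\rho_T,H_T\rangle-\langle\rho_0,H_0\rangle-\int_0^T\big[\langle\rho_t,\partial_tH_t\rangle-\mathcal E(\rho_t,H_t)+\Phi(\rho_t,H_t)\big]dt .$$
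Set $I_\gamma(\rho)=\sup_{H\in\mathcal T}S_H(\rho)$ for $\rho\in\mathcal P_\gamma$, and $I_\gamma=\infty$ elsewhere.

**Theorem 1.** *Assume (C), (M) and (J). Let the initial configurations be deterministic and converge weakly to $\gamma$. Then $\pi^N=(\eta_t)_{t\le T}$ satisfies the LDP in $D([0,T],\mathcal M)$ with speed $N$ and good rate function $I_\gamma$. That is, for every Borel set $\mathcal A$,*
$$-\inf_{\mathcal A^\circ}I_\gamma\le\liminf\tfrac1N\log\mathbb P(\pi^N\in\mathcal A)\le\limsup\tfrac1N\log\mathbb P(\pi^N\in\mathcal A)\le-\inf_{\overline{\mathcal A}}I_\gamma .$$

Let $X^N$ be the random walk with rates $c_N$ started from $m_N$. Let $X$ be the Hunt process of $\mathcal E$ started from $m$.

**Theorem 2.** *Assume (C). Then (M) and (J), and hence the LDP, hold in each of the following cases.*

*(a) $\iota_N(X^N)\to X$ in law in the Skorokhod $J_1$ topology.*

*(b) (M) holds and $J=0$.*

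*(c) (M) holds and every $u\in\mathcal F\cap C(K)$ has a recovery sequence with $\|u_N-u\circ\iota_N\|_\infty\to0$.*

Section 8.5 shows that (C) and (M) alone do not suffice.

**Corollary 3.** *The full LDP holds, for every initial profile, in the following models.*

1. ***Arbitrary slow bonds.*** *$V_N=\mathbb Z/N\mathbb Z$ and $c_N(x,x+1)=N/[W(\frac{x+1}N)-W(\frac xN)]$, where $W$ is any strictly increasing right-continuous function with $1$-periodic increments. The same holds for the model of [FN], and weak solutions of its perturbed hydrodynamic equation are unique.*
2. ***Random media, almost surely.*** *Here $d\ge2$, the vertex set is $\mathcal C\cap[0,n]^d$, and the nearest-neighbour rates are $n^2\omega_{xy}$. Either $\mathcal C=\mathbb Z^d$ and $\omega$ is stationary and ergodic with $E[\omega_e+\omega_e^{-1}]<\infty$, or $\omega$ is supercritical Bernoulli bond percolation and $\mathcal C$ is its infinite cluster. The rate function is that of [KOV] with the homogenized diffusion matrix $D$ and mobility $\rho(1-\rho)D$.*
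3. ***Resistance spaces.*** *The networks $(V_N,J_N)$, with the effective resistance metric and the measure $m_N$, converge in the Gromov–Hausdorff–Prokhorov sense to a compact resistance metric space with a measure of full support.*
4. ***Long jumps.*** *$V_N=(n^{-1}\mathbb Z/\mathbb Z)^d$ and $c_N(x,y)=N^{-1}|x-y|^{-d-\alpha}$, with $0<\alpha<2$.*

Case 3 includes the level-$n$ Sierpiński gasket graphs with rates $5^n$. It also includes critical finite-variance Galton–Watson trees of size $N$ with rates $N^{3/2}$, coupled so as to converge almost surely. See [Cr] for such examples.

## 3. One-particle calculus

**Lemma 4.** *Assume (C) and (M).*

*(a) If $u_N\Rightarrow u$ and $v_N\to v$ is tame, then $\mathcal E_N(u_N,v_N)\to\mathcal E(u,v)$. Linear combinations of recovery sequences are recovery sequences. So is the truncation of a recovery sequence to a closed interval containing the range of its limit.*

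*(b) If $g_N\to g$ is uniformly bounded, then $U^N_\lambda g_N\Rightarrow U_\lambda g$.*

*Proof.* (a) Apply the lower bound in (M) to $u_N+sv_N$, cancel $\mathcal E(u)$, divide by $s$, and let $s\to0$ from each side. Linearity follows. Truncation does not increase energy.

(b) The sequence $u_N=U_\lambda^Ng_N$ is tame, so along a subsequence it converges strongly to some $u\in\mathcal F_b$. Test the identity
$$\mathcal E_N(u_N,v_N)+\lambda\langle u_N,v_N\rangle=\langle g_N,v_N\rangle$$
with recovery sequences to get $u=U_\lambda g$. Taking $v_N=u_N$ gives convergence of the energies. ∎

For $h\in\mathcal F_b$, let $\nu_h$ be the symmetric measure on $K^2$ equal to $\Gamma(h)$ on the diagonal and to $\frac12(\nabla h)^2J$ off it. Its mass is $\mathcal E(h)$. Write $\nu_h(v)=\int v(x)\,\nu_h(dx,dy)$. For $a,b,h,u,v\in\mathcal F_b$, direct expansion and the chain rule give
$$Q(u)+3\mathcal E(u^2)=4\mathcal E(u^3,u),\tag{1}$$
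$$\nu_h(v)=\mathcal E(vh,h)-\tfrac12\mathcal E(v,h^2),\tag{2}$$
$$\int a(x)b(y)\,d\nu_h=\nu_h(ab)-\tfrac14\int\nabla a\,\nabla b\,(\nabla h)^2\,dJ.\tag{3}$$

With the entire function $\psi_2(z)=2\psi(z)/z^2$, we have $\Phi(\rho,h)=\int\chi_\rho\,\psi_2(\nabla h)\,d\nu_h$. For $[0,1]$-valued $\rho,\rho'$,
$$\begin{aligned}|\Phi(\rho,h)-\Phi(\rho',h)|&\le C\,\nu_h(|\rho-\rho'|),\\ |\Phi(\rho,h)-\Phi(\rho,h')|&\le C\,(\mathcal E(h)+\mathcal E(h'))^{1/2}\,\mathcal E(h-h')^{1/2},\end{aligned}\tag{4}$$
where $C$ depends only on the sup norms of $h,h'$. On $V_N$, define $\nu^N_h$ and $\Phi_N$ in the same way, with $\Gamma=0$ and $J=J_N$. Formulas (1)–(4) remain valid.

**Lemma 5.** *Assume (C), (M) and (J), and let $h_N\Rightarrow h$.*

*(a) If $u_N\Rightarrow u$, then $Q_N(u_N)\to Q(u)$. Products of recovery sequences are recovery sequences.*

*(b) If $v_N\to v$ is tame, then $\nu^N_{h_N}(v_N)\to\nu_h(v)$ and $\nu^N_{h_N}(|v_N|)\to\nu_h(|v|)$.*

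*(c) If $\rho_N\to\rho$ is tame and $[0,1]$-valued, then $\Phi_N(\rho_N,h_N)\to\Phi(\rho,h)$.*

*(d) If $v^n\in\mathcal F_b$ are bounded in sup norm and in energy, and tend weakly to $0$, then $\nu_h(|v^n|)\to0$.*

*Proof.* (a) By (1) and Lemma 4(a),
$$Q_N(u_N)+3\mathcal E_N(u_N^2)\to Q(u)+3\mathcal E(u^2).$$
By (J) and (M), the lower limit of each summand is at least its counterpart on the right. Hence each summand converges. Polarization gives products.

(b) Use (2), part (a) and Lemma 4(a). By (C), $|v_N|\to|v|$ is also a convergent tame sequence.

(c) By (4) and (b), we may replace $\rho_N$ by a $[0,1]$-valued recovery sequence. Approximate $\psi_2$ by polynomials, uniformly on bounded sets. By (a), it then suffices to prove convergence of $\int a_N(x)b_N(y)\,d\nu^N_{h_N}$ for recovery sequences $a_N,b_N$. In (3), the first term converges by (b), and the second by polarization of the quartic forms in (a).

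(d) Take uniformly bounded recovery sequences $v^n_N\Rightarrow v^n$. By (b), we can choose $N_n\uparrow\infty$ so that $v^n_{N_n}$ is tame, tends weakly to $0$, and satisfies $\nu^{N_n}_{h_{N_n}}(|v^n_{N_n}|)-\nu_h(|v^n|)\to0$. Apply (b) to this diagonal sequence. ∎

### Proof of Theorem 2

Case (b) is immediate, since $Q=0$.

For the other cases, note that $Q^{1/4}$ is a seminorm with $Q(v)\le4\|v\|_\infty^2\mathcal E(v)$, and likewise for $Q_N$. Every element of $\mathcal F_b$ is an $\mathcal F$-limit of uniformly bounded elements of $\mathcal F\cap C(K)$. So, once (M) is known, Lemma 4(a) reduces (J) to one recovery sequence for each $u\in\mathcal F\cap C(K)$.

**Case (c).** Let $a,b\in\mathcal F\cap C(K)$ be nonnegative with disjoint supports, and take uniformly convergent recovery sequences. Replace $a_N$ by $(a_N-\|a_N-a\|_\infty)^+$, and similarly for $b_N$. These are still recovery sequences, and now $0\le a_N\le a$ and $0\le b_N\le b$. Therefore
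$$\sum_{x,y}J_N\,a(x)b(y)\ge-\mathcal E_N(a_N,b_N)\to-\mathcal E(a,b)=\int a(x)b(y)\,dJ .$$

Let $f\ge0$ be continuous on $K^2$ and zero on the diagonal. Take a finite partition of unity $(a_i)$ in $\mathcal F\cap C(K)$. Then $f\ge\sum f_{ij}a_i(x)a_j(y)$, where $f_{ij}$ is the minimum of $f$ on the product of the two supports. This minimum vanishes unless the supports are disjoint. Refining the partition gives $\liminf\sum J_Nf\ge\int f\,dJ$.

Take $f=((|\nabla u|-\delta)^+)^4$, which is at most $(\nabla u_N)^4$ for large $N$. Letting $\delta\downarrow0$ proves (J).

**Case (a).** The stationary process $X$ has no fixed discontinuities, so two-time marginals converge. Hence $\langle f_N,P^N_tg_N\rangle\to\langle f,P_tg\rangle$ for strongly convergent bounded sequences. If $u_N\to u$ is tame, then
$$\mathcal E_N(u_N)\ge t^{-1}\langle u_N,u_N-P_t^Nu_N\rangle\to t^{-1}\langle u,u-P_tu\rangle .$$
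Letting $t\downarrow0$ gives the lower bound in (M).

Given $u\in\mathcal F_b$, take bounded $g_N\to u$ strongly. Then $v_N=\lambda U^N_\lambda g_N$ is tame and converges weakly, hence strongly, to $\lambda U_\lambda u$. Its energy $\lambda\langle g_N-v_N,v_N\rangle$ converges to $\mathcal E(\lambda U_\lambda u)$. Letting $\lambda\to\infty$ slowly gives a recovery sequence for $u$. This proves (M).

Now let $u\in\mathcal F\cap C(K)$ and $u_N\Rightarrow u$. Choose $r>0$ such that almost surely $X$ has no jump of size exactly $r$. This excludes only countably many values. Let $\tau$ be the time of the $k$-th jump of $\iota_N(X^N)$ of size greater than $r$. We claim that
$$|u_N-u|(X^N_\tau)\,1_{\{\tau\le1\}}\to0\quad\text{in probability.}\tag{5}$$

Put $u_N^\lambda=\lambda U_\lambda^N(u\circ\iota_N)$. The Kipnis–Varadhan inequality [KL, Appendix 1, §11] states that
$$P\Big(\sup_{t\le1}|v(X_t^N)|>\varepsilon\Big)\le\frac e\varepsilon\big(\|v\|_2^2+\mathcal E_N(v)\big)^{1/2}.$$
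For $v=u_N-u_N^\lambda$, Lemma 4 shows that the right side tends to $0$ as $N\to\infty$ and then $\lambda\to\infty$. By the strong Markov property,
$$E\big[|u^\lambda_N-u|(X^N_\tau);\,\tau\le1\big]\le E\Big[\int_0^\infty\lambda e^{-\lambda s}|u(X^N_{\tau+s})-u(X^N_\tau)|\,ds;\,\tau\le1\Big].$$
By $J_1$ convergence, the right side tends to the same expression for $X$. That expression tends to $0$ as $\lambda\to\infty$, by right continuity. This proves (5).

The number of jumps larger than $r$ in $[0,1]$ is tight, so (5) holds simultaneously at all of them. By time reversal it also holds at their left limits. Fatou's lemma and the Lévy system formula [FOT, §5.3] give
$$\liminf2Q_N(u_N)=\liminf E\sum_{t\le1}\big(u_N(X^N_t)-u_N(X^N_{t-})\big)^4\ge\int_{\{\operatorname{dist}(x,y)>r\}}(\nabla u)^4\,dJ .$$
Let $r\downarrow0$. ∎

In Sections 4–7 we assume (C), (M) and (J).

## 4. Local equilibrium

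For a probability measure $\mu$ on $\{0,1\}^{V_N}$, put
$$D_{xy}(\mu)=\sum_\eta\Big(\sqrt{\mu(\eta^{xy})}-\sqrt{\mu(\eta)}\Big)^2,\qquad \mathcal D_N(\mu)=\tfrac14\sum_{x,y}J_N(x,y)D_{xy}(\mu).$$
Thus $N\mathcal D_N(\mu)=\langle\sqrt\mu,-L_N\sqrt\mu\rangle_{\ell^2}$.

The octopus inequality [CLR, Theorem 2.3] says that, for any symmetric weights $c\ge0$ and any non-isolated vertex $z$,
$$\sum_{\{x,y\}\not\ni z}\frac{c(z,x)\,c(z,y)}{\sum_{z'\ne z}c(z,z')}\,D_{xy}(\mu)\le\sum_{x\ne z}c(z,x)\,D_{zx}(\mu).\tag{6}$$
It is stated there for functions of permutations. To obtain (6), lift $\sqrt\mu$ to permutations on each set of configurations with a fixed number of particles.

**Lemma 6.** *For every $\mu$ and every $A\subset V_N$ there is a function $u^A:V_N\to[0,1]$, depending on $\eta$ only through $\eta|_A$, such that*
$$u^A(x)=E_\mu\big[\eta(x)\,\big|\,\eta|_A\big]\quad\text{for }x\notin A,\qquad E_\mu\,\mathcal E_N(u^A)\le2\mathcal D_N(\mu).$$

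*Proof.* Eliminate the vertices of $A$ one at a time by the star–mesh transformation. That is, delete $z$ and add to each remaining pair the weight appearing on the left of (6). Starting from $J_N$, this produces weights $\tilde J$ on $A^c$, and by (6),
$$\sum_{x,y\notin A}\tilde J(x,y)D_{xy}(\mu)\le4\mathcal D_N(\mu).$$

Define $u^A$ on $A^c$ as required. Extend it to the eliminated vertices in reverse order, giving each the weighted average of its neighbours at the time of elimination, or $0$ if it was isolated. Each extension step preserves the energy, so
$$\mathcal E_N(u^A)=\tfrac12\sum_{x,y\notin A}\tilde J\,(\nabla u^A)^2 .$$

For any probability measure $\mu'$, Cauchy–Schwarz gives
$$|E_{\mu'}[\eta(x)-\eta(y)]|\le\tfrac12\sum_\eta|\mu'(\eta)-\mu'(\eta^{xy})|\le D_{xy}(\mu')^{1/2}.$$
If $x,y\notin A$, the exchange preserves $\eta|_A$. Applying the last bound to the conditional measures and averaging gives $E_\mu(\nabla u^A(x,y))^2\le D_{xy}(\mu)$. Sum against $\tilde J$. ∎

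**Proposition 7.** *Suppose that, along some subsequence, $\mathcal D_N(\mu_N)$ is bounded and the law of $\eta\in\mathcal M$ under $\mu_N$ converges to $\Lambda$. Then*
$$\int\mathcal E\,d\Lambda\le2\liminf\mathcal D_N(\mu_N),\tag{7}$$
*and, whenever $h_N\Rightarrow h$,*
$$E_{\mu_N}\Phi_N(\eta,h_N)\to\int\Phi(\rho,h)\,\Lambda(d\rho).\tag{8}$$

*Proof.* Let $\eta\sim\mu_N$. Let $A,A'$ be uniformly random subsets of $V_N$, with $\eta,A,A'$ independent. Put $B=A^c$ and $v=u^{A'}$.

By Lemma 6, the energies of $u^A,u^B,v$ are tight. So every subsequence has a further subsequence along which, by Skorokhod's representation theorem, these functions converge weakly and their energies converge, almost surely. They are then almost surely tame. This lets us apply (C), (M) and Lemma 5 to them.

*Step 1: the three functions are weakly close to $\eta$.* The function $s=1_A-1_B$ consists of independent signs. For $g\in C(K)$, both $\langle s,g\rangle$ and $\langle s\eta,g\rangle$ have second moment at most $\|g\|_\infty^2/N$. So does
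$$\langle1_A\eta-1_Bu^A,g\rangle=E\big[\langle s\eta,g\rangle\,\big|\,A,\eta|_A\big].$$
Moreover $\langle su^A,g\rangle\to0$ in probability, because $s\to0$ weakly and $u^A$ is strongly precompact by (C). Now
$$\eta-u^A=2(1_A\eta-1_Bu^A)-s\eta-su^A .$$
Hence $\|\eta-u^A\|_*\to0$ in probability. The same holds for $u^B$ and $v$. Lemma 5(b) and bounded convergence give
$$E\,\nu^N_{h_N}\big(|u^A-u^B|+|u^B-v|\big)\to0.\tag{9}$$

*Step 2: decoupling.* Fix $x\ne y$. On the event $\{x\in A,\ y\in B\}$, conditioning on $\eta|_A$ and on $\eta|_B$ respectively gives
$$E[\eta(x)(1-\eta(y))\mid A]=E[\eta(x)(1-u^A(y))\mid A],$$
$$E[\eta(x)(1-u^B(y))\mid A]=E[u^B(x)(1-u^B(y))\mid A].$$
On this event, therefore,
$$\big|E[\chi_\eta(x,y)-\chi_v(x,y)\mid A]\big|\le E\big[\,|u^A-u^B|(y)+|u^B-v|(x)+|u^B-v|(y)\,\big|\,A\big].$$
The left side does not depend on $A$, since $(\eta,v)$ is independent of $A$. The event has probability $1/4$. Thus
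$$\big|E[\chi_\eta(x,y)-\chi_v(x,y)]\big|\le4E\big[\,|u^A-u^B|(y)+|u^B-v|(x)+|u^B-v|(y)\,\big].$$
Integrate against $\psi_2(\nabla h_N)\,\nu^N_{h_N}$ and use (9). This yields
$$E\,\Phi_N(\eta,h_N)-E\,\Phi_N(v,h_N)\to0 .$$

*Step 3: the limit.* By Step 1, the law of $v$ converges to $\Lambda$. Lemma 5(c) and bounded convergence give (8). Condition (M), Fatou's lemma and Lemma 6 give (7). ∎

## 5. Exponential estimates and the upper bound

Let $\mathcal F_0=U_1L^\infty(m)$. Let $\mathcal T_0\subset\mathcal T$ consist of the polynomials in $t$ with coefficients in $\mathcal F_0$. Given $H\in\mathcal T$, take Bernstein polynomials in time and then apply $\lambda U_\lambda$. This approximates $H$ by elements of $\mathcal T_0$ in $C([0,T];\mathcal F)\cap C^1([0,T];L^2)$, without increasing the sup norm. By (4),
$$I_\gamma(\rho)=\sup_{H\in\mathcal T_0}S_H(\rho)\qquad(\rho\in\mathcal P_\gamma).\tag{10}$$

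For $h=U_1g\in\mathcal F_0$, choose bounded $g_N\to g$ strongly and put $h_N=U_1^Ng_N$. Then $h_N\Rightarrow h$, and $\Delta_Nh_N=h_N-g_N$ is bounded and converges strongly to $\Delta h$. Doing this for each coefficient of $H\in\mathcal T_0$ defines $H^N$.

A direct computation gives
$$N^{-1}e^{-N\langle\eta,h_N\rangle}L_Ne^{N\langle\eta,h_N\rangle}=\langle\eta,\Delta_Nh_N\rangle+\Phi_N(\eta,h_N),\tag{11}$$
and this is bounded uniformly in $N$ and $\eta$. Define
$$S^N_H=\langle\eta_T,H^N_T\rangle-\langle\eta_0,H^N_0\rangle-\int_0^T\big[\langle\eta_t,(\partial_t+\Delta_N)H^N_t\rangle+\Phi_N(\eta_t,H^N_t)\big]dt .$$
Then $e^{NS_H^N}$ is the terminal value of an exponential martingale, so
$$\mathbb E\,e^{NS_H^N}=1,\qquad|S^N_H|\le C_H.\tag{12}$$

**Exponential tightness.** Apply Doob's inequality to the exponential martingales of $\pm ah_N$, where $a>0$ and $h\in\mathcal F_0$. By (11),
$$\mathbb P\Big(\sup_{s\le t\le s+\delta}|\langle\eta_t-\eta_s,h_N\rangle|>\varepsilon\Big)\le2e^{-N(a\varepsilon-C(a,h)\delta)} .$$
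Since $\mathcal F_0$ is dense in $L^2(m)$, for $g\in C(K)$ we can make $\lim_N\|g-h_N\|_2$ arbitrarily small. A union bound gives, for every $\varepsilon>0$,
$$\lim_{\delta\downarrow0}\limsup_N\tfrac1N\log\mathbb P\Big(\sup_{|t-s|\le\delta}\|\eta_t-\eta_s\|_*>\varepsilon\Big)=-\infty.\tag{13}$$
As $\mathcal M$ is compact, $\pi^N$ is exponentially tight [FK, Chapter 4].

By Puhalskii's theorem [FK, Chapter 3], every subsequence has a further subsequence along which an LDP holds with some good rate function $I'$. **It suffices to prove that every such $I'$ equals $I_\gamma$.** Fix one. By (13) and the initial condition, $I'$ is finite only on continuous paths starting at $\gamma$.

We use the following consequence of the Feynman–Kac formula. Let $F_N(t,\eta)$ be uniformly bounded and continuous in $t$. Suppose that
$$\limsup\,[E_{\mu_N}F_N(t,\cdot)-\mathcal D_N(\mu_N)]\le0$$
for each $t$ and each sequence $\mu_N$ as in Proposition 7. Then
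$$\limsup\tfrac1N\log\mathbb E\exp\Big(N\int_0^TF_N(t,\eta_t)\,dt\Big)\le\log2.\tag{14}$$
Indeed, the $\ell^2$ bound on the Feynman–Kac propagator [KL, Appendix 1, Lemma 7.2] bounds the expectation by
$$2^N\exp\Big(N\int_0^T\max_\mu\,[E_\mu F_N(t,\cdot)-\mathcal D_N(\mu)]\,dt\Big).$$
Comparison with the uniform measure shows that the maximizers have bounded $\mathcal D_N$. Now use compactness of $\mathcal M$ and Fatou's lemma in $t$.

**Lemma 8.** *$I'(\rho)\ge\frac12\int_0^T\mathcal E(\rho_t)\,dt-\log2$. In particular $\{I'<\infty\}\subset\mathcal P_\gamma$.*

*Proof.* The continuous functions $f_k(\pi)=\inf_{\pi'\in\mathcal M}[\mathcal E(\pi')+k\|\pi-\pi'\|_*]$ increase to $\mathcal E$ on $\mathcal M$. By (7), estimate (14) applies to $F_N=f_k/2$. Use Varadhan's lemma and let $k\to\infty$. ∎

**Lemma 9.** *Let $H\in\mathcal T_0$, $\rho\in\mathcal P_\gamma$ and $\delta,M>0$. Then $\rho$ has an open neighbourhood $\mathcal O$ with*
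$$\limsup\tfrac1N\log\mathbb P\big(\pi^N\in\mathcal O,\ |S^N_H-S_H(\rho)|>\delta\big)\le-M .$$

*Proof.* Choose $C>0$ such that $0\le\Phi(\cdot,H_t)\le C$ for all $t$. By (4) and Lemma 5(d), the map $(t,\pi)\mapsto\Phi(\pi,H_t)$ is continuous on the compact set $[0,T]\times\{\mathcal E\le R\}$. Extend it to a continuous function $\Phi^R:[0,T]\times\mathcal M\to[0,C]$. Whenever $\mathcal E(\pi)<\infty$,
$$|\Phi^R(t,\pi)-\Phi(\pi,H_t)|\le C\,\mathcal E(\pi)/R.\tag{15}$$
By (7), (8) and (15), estimate (14) applies to
$$F_N=\pm\frac R{2C}\big[\Phi_N(\eta,H_t^N)-\Phi^R(t,\eta)\big].$$
Hence
$$\limsup\tfrac1N\log\mathbb P\Big(\Big|\int_0^T[\Phi_N(\eta_t,H^N_t)-\Phi^R(t,\eta_t)]\,dt\Big|>\frac\delta4\Big)\le\log2-\frac{R\delta}{8C}.$$
Choose $R$ so that the right side is at most $-M$ and $\frac CR\int_0^T\mathcal E(\rho_t)\,dt\le\delta/4$.

The functional $\pi\mapsto\int_0^T\Phi^R(t,\pi_t)\,dt$ is continuous, so it varies by at most $\delta/4$ on a small neighbourhood $\mathcal O$ of $\rho$. The remaining terms of $S^N_H$ are linear in $\eta$. They involve finitely many strongly convergent functions, which can be approximated in $L^2$ by continuous ones. For small $\mathcal O$ and large $N$, these terms are therefore within $\delta/4$ of the corresponding terms of $S_H(\rho)$ on $\{\pi^N\in\mathcal O\}$. ∎

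**Proposition 10.** *We have $I'\ge I_\gamma$. Moreover, for each $H\in\mathcal T_0$ there is $\sigma\in\mathcal P_\gamma$ with*
$$I'(\sigma)=I_\gamma(\sigma)=S_H(\sigma).$$

*Proof.* By (12) and Lemma 9, for $\rho\in\mathcal P_\gamma$,
$$-I'(\rho)\le\liminf\tfrac1N\log\mathbb P(\pi^N\in\mathcal O)\le\max\{-M,\ \delta-S_H(\rho)\}.$$
Together with (10) and Lemma 8, this proves $I'\ge I_\gamma$.

Suppose that $I'>S_H$ everywhere on the compact set $\mathcal K=\{I'\le C_H+1\}$. By lower semicontinuity, each $\sigma\in\mathcal K$ has an open neighbourhood $\mathcal O$ and a $\delta>0$ with $\inf_{\overline{\mathcal O}}I'>S_H(\sigma)+2\delta$. Shrink $\mathcal O$ so that Lemma 9 holds with $M=C_H+1$. Then $\mathbb E[e^{NS^N_H};\pi^N\in\mathcal O]\to0$.

Finitely many such sets cover $\mathcal K$. The complement of their union is closed and $I'\ge C_H+1$ on it, so its contribution also tends to $0$. This contradicts (12). Hence some $\sigma$ satisfies $I'(\sigma)\le S_H(\sigma)\le I_\gamma(\sigma)\le I'(\sigma)$. ∎

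## 6. A stability estimate

For $\rho\in\mathcal P_\gamma$ and $H,G\in\mathcal T$, let $r_H(\rho;G)=\frac d{ds}S_{H+sG}(\rho)|_{s=0}$. Omitting time subscripts,
$$\begin{aligned}r_H(\rho;G)=\ &\langle\rho_T,G_T\rangle-\langle\gamma,G_0\rangle-\int_0^T\big[\langle\rho,\partial_tG\rangle-\mathcal E(\rho,G)\big]dt\\&-\int_0^T\Big[2\int\chi_\rho\,d\Gamma(H,G)+\int\chi_\rho\,(e^{\nabla H}-1)\nabla G\,dJ\Big]dt .\end{aligned}$$
The equation $r_H(\rho;\cdot)=0$ is the weak form of the hydrodynamic equation with external field $H$. We have the exact expansion
$$S_{H+G}(\rho)=S_H(\rho)+r_H(\rho;G)-\int_0^T\Big[\int\chi_\rho\,d\Gamma(G)+\int\chi_\rho\,e^{\nabla H}\psi(\nabla G)\,dJ\Big]dt.\tag{16}$$

Put $\theta(z)=e^z\psi(-z)=ze^z-e^z+1$ and
$$\Theta(\rho,H)=\int_0^T\Big[\int\chi_\rho\,d\Gamma(H)+\int\chi_\rho\,\theta(\nabla H)\,dJ\Big]dt .$$
Let $\Theta(H)$ be the same expression with $\chi_\rho$ replaced by $1$. Taking $G=-H$ in (16) shows that
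$$r_H(\rho;H)=0\quad\Longrightarrow\quad S_H(\rho)=\Theta(\rho,H).\tag{17}$$
Finally, write $[G]=(\int_0^T\mathcal E(G_t)\,dt)^{1/2}$.

**Lemma 11.** *Let $\rho,\sigma\in\mathcal P_\gamma$, $H\in\mathcal T$ and $\varepsilon\ge0$. Suppose that for all $G\in\mathcal T$,*
$$r_H(\sigma;G)=0,\qquad|r_H(\rho;G)|\le\varepsilon(\|G\|_\infty+[G]).$$
*Then, for every $\delta>0$,*
$$\sup_{t\le T}\|\sigma_t-\rho_t\|_{L^1(m)}\le\delta\big(1+4\Theta(H)\big)+\varepsilon\big(1+\delta^{-1}[\sigma-\rho]\big).$$
*In particular, $r_H(\sigma;\cdot)=0$ has at most one solution in $\mathcal P_\gamma$.*

*Proof.* Put $w=\sigma-\rho$, $\bar\rho=(\sigma+\rho)/2$ and $z=\nabla H$. Subtract the two equations and symmetrize in $(x,y)$. For $G\in\mathcal T$ with $G_T=0$, this gives
$$-\int_0^T\langle w,\partial_tG\rangle\,dt\le\int_0^TB_t(G_t)\,dt+\varepsilon(\|G\|_\infty+[G]),\tag{18}$$
where
$$B_t(g)=-\int d\Gamma(w,g)+2\int(\chi_\sigma-\chi_\rho)\,d\Gamma(H,g)+\tfrac12\int\big(p\,w(x)-q\,w(y)\big)\nabla g\,dJ,$$
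$$p=(1-\bar\rho(y))e^z+\bar\rho(y)e^{-z},\qquad q=\bar\rho(x)e^z+(1-\bar\rho(x))e^{-z}.$$
Note that $p,q\in[e^{-|z|},e^{|z|}]$.

Let $\beta(s)=\sqrt{s^2+\delta^2}-\delta$. Then $|\beta'|\le1$, $0<\beta''\le1/\delta$ and $s^2\beta''(s)\le\delta$. We first show that
$$B_t(\beta'(w_t))\le\delta\int d\Gamma(H_t)+4\delta\int\theta(\nabla H_t)\,dJ.\tag{19}$$

*The local terms.* On the diagonal, $|\chi_\sigma-\chi_\rho|\le|w|$. By the chain rule and Cauchy–Schwarz, the first two terms of $B_t(\beta'(w))$ sum to at most
$$\int w^2\beta''(w)\,d\Gamma(H)\le\delta\int d\Gamma(H).$$

*The jump term.* For all $a,b\in\mathbb R$ and $p,q>0$,
$$(pa-qb)\big(\beta'(b)-\beta'(a)\big)\le\delta\,(p-q)\log(p/q).\tag{20}$$
The left side is nonpositive if $ab\le0$ or $a=b$. By the symmetries $(a,b)\mapsto(-a,-b)$ and $(a,p)\leftrightarrow(b,q)$, we may assume $0<a<b$. The left side is then positive only if $b<pa/q$. In that case $p>q$, and the left side is at most
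$$(p-q)\,a\int_a^{pa/q}\beta''(s)\,ds\le(p-q)\int_a^{pa/q}\frac\delta s\,ds .$$
This proves (20). In our case,
$$(p-q)\log(p/q)\le4z\sinh z\le4\big(\theta(z)+\theta(-z)\big).$$
The symmetry of $J$ now gives (19).

*Testing with $\beta'(w)$.* Extend $w$ by zero outside $[0,T]$. Let $j_\tau$ be an even smooth mollifier supported in $(-\tau,\tau)$, and put $w^\tau=j_\tau*w$. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on a neighbourhood of $[T,\infty)$. For small $\tau$, the function
$$G^\tau=j_\tau*\big(\zeta\,\beta'(w^\tau)\big)$$
is admissible in (18). It satisfies $\|G^\tau\|_\infty\le1$ and $[G^\tau]\le[w]/\delta$. The left side of (18) equals
$$\int_{\mathbb R}\zeta\,\langle\partial_tw^\tau,\beta'(w^\tau)\rangle\,dt=-\int_{\mathbb R}\zeta'\,\langle\beta(w^\tau),1\rangle\,dt .$$

As $\tau\to0$, $G^\tau$ converges to $\zeta\beta'(w)$ in $L^2(0,T;L^2)$. It is bounded in $L^2(0,T;\mathcal F)$, so it converges weakly in that space. The linear functional $G\mapsto\int_0^TB_t(G_t)\,dt$ is continuous there. Using (19), we obtain
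$$-\int\zeta'\,\langle\beta(w_t),1\rangle\,dt\le4\delta\,\Theta(H)+\varepsilon(1+[w]/\delta).$$
Here $-\zeta'$ is an arbitrary smooth probability density supported in $(0,T)$, and $|s|\le\beta(s)+\delta$. This gives the claim for almost every $t$. Weak continuity of $w$ and lower semicontinuity of the $L^1$ norm give it for every $t$. ∎

## 7. The lower bound

Let $I_\gamma(\rho)<\infty$. We must prove $I'(\rho)\le I_\gamma(\rho)$. In Steps 1–3, assume that $\kappa\le\rho\le1-\kappa$ for some $\kappa>0$, so that $\chi_\rho\ge\kappa^2$.

**Step 1: nearly optimal fields.** By (10), there are increasing finite-dimensional subspaces $E_n\subset\mathcal T_0$ such that
$$s_n:=\sup_{H\in E_n}S_H(\rho)\ \uparrow\ I_\gamma(\rho).$$
Since $\psi(z)+\psi(-z)\ge z^2$, we have $\int_0^T\Phi(\rho_t,H_t)\,dt\ge\kappa^2[H]^2$. On $\{[H]=0\}$, the map $H\mapsto S_H(\rho)$ is linear and bounded above, so it vanishes. The supremum over $E_n$ is therefore attained, at some $H^n$. We have $r_{H^n}(\rho;\cdot)=0$ on $E_n$, and (17) gives
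$$\kappa^2\,\Theta(H^n)\le\Theta(\rho,H^n)=s_n\le I_\gamma(\rho).\tag{21}$$

Let $G\in\mathcal T$ satisfy $\|G\|_\infty+[G]\le1$, and let $0<s\le1$. Apply (16) to $\pm sG$. Using $e^z\le C(1+\theta(z))$ and $\psi(\pm s\nabla G)\le Cs^2(\nabla G)^2$, we get
$$s\,|r_{H^n}(\rho;G)|\le I_\gamma(\rho)-s_n+Cs^2\big(1+\Theta(H^n)\big).$$
By (21), there are therefore $\varepsilon_n\to0$ with
$$|r_{H^n}(\rho;G)|\le\varepsilon_n(\|G\|_\infty+[G])\qquad(G\in\mathcal T).\tag{22}$$

**Step 2: the associated paths converge to $\rho$.** Let $\sigma^n$ be the path given by Proposition 10 for $H^n$. Then $H^n$ maximizes $H\mapsto S_H(\sigma^n)$ over $\mathcal T$, so $r_{H^n}(\sigma^n;\cdot)=0$. By (17) and (21),
$$I'(\sigma^n)=\Theta(\sigma^n,H^n)\le\kappa^{-2}I_\gamma(\rho).$$
Lemma 8 shows that $[\sigma^n]$ is bounded. Apply Lemma 11 with (22), and let first $n\to\infty$ and then $\delta\to0$. This gives
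$$\sup_{t\le T}\|\sigma^n_t-\rho_t\|_{L^1(m)}\to0 .$$

Consequently, for each fixed $k$,
$$\int_0^T\nu_{H^k_t}\big(|\sigma_t^n-\rho_t|\big)\,dt\to0.\tag{23}$$
Indeed, the times at which $\mathcal E(\sigma^n_t)>R$ contribute at most $C_k/R$. The contribution of the other times tends to $0$ by Lemma 5(d) and dominated convergence.

**Step 3: the costs converge.** Let $k\le n$, $a=\nabla H^n$ and $b=\nabla H^k$. Formula (16) with $H=H^n$ and $G=H^k-H^n\in E_n$ gives
$$\kappa^2\int_0^T\Big[\int d\Gamma(H^k-H^n)+\int e^a\psi(b-a)\,dJ\Big]dt\le s_n-s_k .$$
We also have
$$\Gamma(H^n)\le2\Gamma(H^k-H^n)+2\Gamma(H^k),\qquad\theta(a)\le2e^a\psi(b-a)+(e^b-1)^2 .$$
In the second inequality, the difference of the two sides is $e^a\psi(2b-a)\ge0$. Since $H^k$ is bounded, $(e^b-1)^2\le C_kb^2$. Therefore
$$|\Theta(\sigma^n,H^n)-\Theta(\rho,H^n)|\le2\kappa^{-2}(s_n-s_k)+C_k\int_0^T\nu_{H_t^k}\big(|\sigma^n_t-\rho_t|\big)\,dt .$$
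Let $n\to\infty$, using (23), and then $k\to\infty$. This shows that $I'(\sigma^n)\to I_\gamma(\rho)$. Lower semicontinuity of $I'$ gives $I'(\rho)\le I_\gamma(\rho)$.

The argument applies to every subsequential rate function and every convergent sequence of initial configurations. We have thus proved
$$\liminf\tfrac1N\log\mathbb P(\pi^N\in\mathcal O)\ge-I_\gamma(\rho)\quad\text{for open }\mathcal O\ni\rho,\tag{24}$$
whenever $\rho$ is bounded away from $0$ and $1$.

**Step 4: general paths.** For $0<\kappa<1/2$, put $\rho^\kappa=\kappa+(1-2\kappa)\rho$ and $\gamma^\kappa=\rho^\kappa_0$. Since $a+b\ge2ab$ on $[0,1]^2$, we have $\chi_{\rho^\kappa}\ge(1-2\kappa)\chi_\rho$. The terms of $S_H$ other than $\Phi$ are linear in the path and vanish on constants. Hence
$$I_{\gamma^\kappa}(\rho^\kappa)\le(1-2\kappa)I_\gamma(\rho)\le I_\gamma(\rho).$$

Flip each site of the initial configuration independently with probability $\kappa$. By the law of large numbers, we can choose outcomes $\xi_0^N\to\gamma^\kappa$ with at most $2\kappa N$ flips. Run the processes from $\eta_0$ and from $\xi_0^N$ with the same exchange clocks. The number of discrepancies is constant in time, so $\|\eta_t-\xi_t\|_*\le2\kappa$. Also $\|\rho_t-\rho^\kappa_t\|_*\le\kappa$. Thus
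$$\mathbb P\Big(\sup_t\|\eta_t-\rho_t\|_*<4\kappa\Big)\ge\mathbb P\Big(\sup_t\|\xi_t-\rho_t^\kappa\|_*<\kappa\Big).$$
At a continuous path, uniform balls form a neighbourhood base for the Skorokhod topology. Applying (24) to the right side, with $\kappa$ small, proves (24) for $\rho$. Hence $I'=I_\gamma$, and Theorem 1 is proved. ∎

## 8. Applications

Sections 8.1–8.4 prove Corollary 3.

### 8.1 Slow bonds

Let $L=W(1)-W(0)$, and let $K$ be the closure of the range of $W$ in the circle $\mathbb R/L\mathbb Z$. Let $m$ be the image of Lebesgue measure on $[0,1)$, and put $\iota_N(x)=W(x/N)$. The gaps $(a_i,b_i)$ of $K$ correspond to the jumps of $W$. Let $\mathcal F$ consist of the restrictions to $K$ of $H^1$ functions on the circle, with
$$\mathcal E(u)=\int_K(u')^2\,ds+\sum_i\frac{(u(b_i)-u(a_i))^2}{b_i-a_i}.$$
This is the least Dirichlet integral of an extension of $u$ to the circle. It is a regular Dirichlet form, and the two terms are its local and jump parts. Writing $z_i=h(b_i)-h(a_i)$,
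$$\Phi(\rho,h)=\int_K\rho(1-\rho)(h')^2\,ds+\sum_i\frac{\chi_\rho(a_i,b_i)\,\psi(z_i)+\chi_\rho(b_i,a_i)\,\psi(-z_i)}{b_i-a_i}.$$

The energy $\mathcal E_N(u_N)$ is the Dirichlet integral of the piecewise linear interpolation of $u_N$ between the points $W(x/N)$. For a tame sequence, these interpolations have subsequences converging uniformly and weakly in $H^1$. This gives (C) and the lower bound in (M). For $u\in\mathcal F$, Cauchy–Schwarz gives $\mathcal E_N(u\circ\iota_N)\le\mathcal E(u)$, so $u\circ\iota_N$ is a recovery sequence. Theorem 2(c) applies.

The generalized inverse of $W$ maps $K$ continuously onto the torus and is injective outside a countable set. The contraction principle therefore gives the same LDP for the usual empirical measure on the torus.

The argument is unchanged if the rates are multiplied by factors tending uniformly to $1$. Taking $W(s)=s+\lfloor s\rfloor$ then gives the model of [FN]. Here $K=[0,1]$ and $\mathcal E(u)=\int_0^1(u')^2+(u(1)-u(0))^2$. By density of smooth test functions and integration by parts, $I_\gamma$ agrees on $\mathcal P_\gamma$ with their rate function. Their weak solutions belong to $\mathcal P_\gamma$ and satisfy $r_H(\rho;\cdot)=0$, so Lemma 11 proves the uniqueness they assumed.

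### 8.2 Random conductances and percolation

Take $K=[0,1]^d$ with Lebesgue measure, and $\iota_N(x)=x/n$. Let $E_0$ denote expectation given $0\in\mathcal C$.

We use the standard harmonic coordinates $\varphi:\mathcal C\to\mathbb R^d$; see [Bi, §§3–4] and [BB, §§2, 5]. They have stationary increments and satisfy $\sum_y\omega_{xy}\nabla\varphi(x,y)=0$. Almost surely, $|\varphi(x)-x|/n\to0$ in $m_N$-probability. The matrix
$$D=\tfrac12E_0\sum_y\omega_{0y}\,\nabla\varphi(0,y)\otimes\nabla\varphi(0,y)=\tfrac12E_0\sum_y\omega_{0y}\,\nabla\varphi(0,y)\otimes y$$
is finite and positive definite. Let $\mathcal F=H^1((0,1)^d)$ and $\mathcal E(u)=\int\partial u\cdot D\,\partial u$, where $\partial$ is the Euclidean gradient. By Theorem 2(b), it suffices to check (C) and (M). These are standard homogenization arguments, which we include for completeness.

*Condition (C).* In the ergodic case, Cauchy–Schwarz and the ergodic theorem for $\omega^{-1}$ bound $n^{1-d}\sum_{\text{edges}}|\nabla u_N|$ for every tame sequence. Compactness in $BV$ gives (C).

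For percolation, Barlow [Ba, Theorem 1 and (0.5)] proved the heat kernel bound
$$q_t(x,y)\ge ct^{-d/2}e^{-C|x-y|_1^2/t}\qquad\text{for }t\ge\max(1,S_x,|x-y|_1),$$
where the random times $S_x$ have stretched exponential tails. By Borel–Cantelli, $S_x\le n$ throughout the box for large $n$.

Multiplying by a smooth cutoff changes a tame sequence arbitrarily little in $L^2$. So we may assume that $u_N$ vanishes near the boundary, and extend it by zero. The spectral theorem gives
$$\sum_{x,y}q_t(x,y)(\nabla u_N)^2\le2t\sum_{\text{open edges}}(\nabla u_N)^2 .$$
Taking $t=(\delta n)^2$, for large $n$ we get
$$(\delta n)^{-d}\sum_{x,y\in\mathcal C,\ |x-y|_\infty\le\delta n}(\nabla u_N)^2\le C\delta^2n^d .$$
The cluster has asymptotically constant positive density in macroscopic cubes. Hence $u_N$ is within $C\delta$ in $L^2(m_N)$ of its averages over a grid of cubes of side $\delta n$. This proves (C).

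*Condition (M).* By the ergodic theorem, an integrable stationary field is almost surely uniformly integrable under $m_N$ and converges weakly to its mean. Its pairings with bounded strongly convergent sequences therefore converge.

Put $\varphi_n=\varphi/n$. For $u\in C_c^\infty(\mathbb R^d)$, Taylor's formula and this observation give $u(\varphi_n)\Rightarrow u$. Density and truncation provide all recovery sequences.

For the lower bound, let $v_N\to v$ be tame and let $F\in C_c^\infty((0,1)^d;\mathbb R^d)$. Write $\bar F$ for its average over the two ends of an edge. Then
$$\mathcal E_N(v_N)\ge\sum_{x,y}J_N\,\nabla v_N\,\bar F\cdot\nabla\varphi_n-\tfrac12\sum_{x,y}J_N\,(\bar F\cdot\nabla\varphi_n)^2 .$$
By harmonicity, the first sum equals $-\sum_{x,y}J_N\,v_N(x)\,\nabla F\cdot\nabla\varphi_n$. So the right side converges to
$$-2\int v\,\operatorname{div}(DF)-\int F\cdot DF .$$
Taking the supremum over $F$ proves that $v\in H^1$ and $\mathcal E(v)\le\liminf\mathcal E_N(v_N)$.

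### 8.3 Resistance spaces

Let $R_N$ and $R$ be the resistance metrics. Choose maps $\iota_N$ with distortion tending to $0$, asymptotically dense image, and $(\iota_N)_*m_N\to m$.

By [Ki], the resistance form of $(K,R)$ is a regular Dirichlet form on $L^2(m)$, and $|\nabla u|^2\le R\,\mathcal E(u)$. For a finitely supported signed measure $a$ of total mass zero, the potential $p_a=-\frac12\sum_ya(y)R(\cdot,y)$ satisfies $\mathcal E(p_a,u)=a(u)$ for all $u\in\mathcal F$. In particular, these potentials are dense in $\mathcal F$ modulo constants. The same formulas hold on $V_N$.

Approximate the atoms of $a$ by points of $V_N$, obtaining $a_N$. The corresponding discrete potentials converge uniformly to $p_a$, and their energies converge to $\mathcal E(p_a)$. Convergence in energy implies uniform convergence modulo constants. So a diagonal argument gives a uniformly convergent recovery sequence for every $u\in\mathcal F$.

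A tame sequence satisfies $|\nabla u_N|^2\le CR_N$. It therefore has subsequences converging uniformly to a continuous function $u$, which proves (C). Along such a subsequence,
$$|a(u)|^2=\lim|a_N(u_N)|^2\le\mathcal E(p_a)\liminf\mathcal E_N(u_N).$$
The Riesz theorem gives $u\in\mathcal F$ and the lower bound in (M). Theorem 2(c) applies.

### 8.4 Long jumps

Here $\Gamma=0$, $J=|x-y|^{-d-\alpha}dx\,dy$ and $\mathcal F=H^{\alpha/2}(\mathbb T^d)$. Restricting the energy to pairs in the same cube of side $\delta$ shows that a tame sequence is within $C\delta^{\alpha/2}$ in $L^2$ of its cube averages. This proves (C).

Truncating the kernel and using strong convergence gives both (J) and the lower bound in (M). Restrictions of smooth functions are recovery sequences, by convergence of Riemann sums. Density and truncation complete (M). ∎

### 8.5 Condition (J) cannot be dropped

Take two cliques of asymptotically $N/2$ vertices each, with $J_N=1$ on their edges. Join them by a path of $k_N$ edges, each with $J_N=k_N$, where $k_N\to\infty$ and $k_N=o(N)$. Map the second clique to $1$ and all other vertices to $0$.

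The cliques have vanishing resistance diameter and the path has resistance $1$. So (C) and (M) hold on $K=\{0,1\}$, with uniform $m$ and $\mathcal E(u)=(u(1)-u(0))^2$. This is the same limit as for a single connecting edge.

Start with the first clique full and all other sites empty. Let $h_N$ equal $0$ and $1$ on the two cliques and be linear along the path. For $a>0$, expression (11) for $ah_N$ is at most $a+k_N^2\psi(a/k_N)$, which tends to $a+a^2/2$. Taking $a=1/(16T)$ in the exponential martingale gives, for small $T$,
$$\limsup\tfrac1N\log\mathbb P\big(\pi^N_T(\{1\})>1/8\big)\le-c/T .$$
This open event contains the linear path from the densities $(1,0)$ to $(\frac12,\frac12)$. On that path,
$$I_\gamma\le T\sup_z\Big[\frac z{4T}-\frac{e^z}4+2\Big]\le\frac14\log\frac1T+2T .$$
So the lower bound with rate $I_\gamma$ fails for small $T$. Large deviations distinguish a single slow bond from a thin slow layer of the same resistance, although the limiting Dirichlet forms coincide.
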